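\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,centering]{geometry}
\usepackage{lmodern,mathrsfs,amsmath,amssymb,microtype}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbf P}
\newcommand{\A}{\mathbf A}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathbf F}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\kbar}{\overline{k}}
\newcommand{\sX}{\mathscr X}
\newcommand{\sH}{\mathscr H}
\newcommand{\sB}{\mathscr B}
\newcommand{\sV}{\mathscr V}
\newcommand{\CC}{\mathcal C}
\newcommand{\GG}{\mathcal G}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}

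\title[Campana strong approximation]
{A short proof of Campana strong approximation on generalized Markoff surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14G05; Secondary 11G35, 14G12, 14J26}
\keywords{Campana points, Markoff surfaces, cubic surfaces, conic bundles,
Brauer--Manin obstruction}

\begin{document}

\begin{abstract}
We give a short proof of Wei's theorem on Campana strong approximation with
the Brauer--Manin obstruction for generalized Markoff surfaces. A single
argument treats all hyperplane sections, and it applies to every smooth cubic
surface with two rational lines.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is a number field. To $a,b,c\in k^\times$ and
$m\in k\setminus\{0,4abc\}$ one attaches the generalized Markoff surface
\begin{equation}\label{eq:markoff}
 X_m:\quad (ax^2+by^2+cz^2)w-xyz=mw^3\subset\PP^3_k.
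\end{equation}
This is a smooth cubic surface. The plane $w=0$ cuts it in a triangle
$D=D_x+D_y+D_z$, whose sides are the $k$-lines $x=0$, $y=0$ and $z=0$ of that
plane.

For $a=b=c=1$, the integral points of $X_m\setminus D$ were studied by Ghosh
and Sarnak \cite{GS}. Loughran and Mitankin \cite{LM} and
Colliot-Th\'el\`ene, Wei and Xu \cite{CTWX} showed that the Brauer--Manin
obstruction does not suffice to describe them.

Campana points \cite{Campana} are more flexible, since they may meet the
boundary as long as they do so to high order. Their approximation properties
have been investigated on projective spaces and quadrics in
\cite{NS,MNS,WeiP,WeiQ}. For the surfaces \eqref{eq:markoff}, Wei proved the
following theorem; the notation is recalled in Section~\ref{sec:prelim}.

\begin{thm}[{\cite[Theorem~1.1]{Wei}}]\label{thm:main}
Let $H$ be any hyperplane section of $X_m$, let $n\ge2$ be an integer, and put
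$\Delta_H=(1-1/n)H$. Then, in the Campana topology,
\[
 \overline{(X_m\setminus H)(k)}=(X_m,\Delta_H)(\A_k)^{\Br(X_m)}.
\]
\end{thm}

Wei starts from a rational point supplied by a theorem of Salberger and
Skorobogatov \cite{SS}, and then uses two different arguments. For $H\ne D$,
he moves the point along one conic bundle until its reductions avoid the nodes
of a second, and applies Campana approximation on a fibre of the second
\cite[\S3]{Wei}. This requires that $H$ contain no fibre of the second bundle.
For $H=D$, he makes the reductions avoid the vertices of $D$, and then raises
the boundary multiplicities by iterating the Vieta involutions
\cite[\S4]{Wei}.

We start from the same rational point, but correct it at \emph{one place at a
time}. A rational point can be moved along a conic so as to prescribe it at
one place and keep the conditions it already satisfies at all the others.
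Modulo a large prime, two such moves take any point off $H$, provided that the
two bundles are used in the right order. This order may depend on the prime,
which is why we treat the places separately. Induction on the number of bad
places finishes the proof. There is no case distinction on $H$, no global
avoidance of nodes or vertices, and no use of Vieta involutions. The equation
\eqref{eq:markoff} serves only to provide two lines, so what we prove is the
following.

\begin{thm}\label{thm:cubic}
Let $X\subset\PP^3_k$ be a smooth cubic surface with two distinct $k$-lines.
Let $H=\sum_iB_i$ be any hyperplane section, written as the sum of its prime
components, and let $\Delta=\sum_i(1-1/n_i)B_i$ with integers $n_i\ge2$. Then,
in the Campana topology,
\[
 \overline{(X\setminus H)(k)}=(X,\Delta)(\A_k)^{\Br(X)}.
\]
\end{thm}

Theorem~\ref{thm:main} is the case $X=X_m$ and $n_i=n$, with the lines $D_x$
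and $D_y$. When $H$ does not contain both lines, Theorem~\ref{thm:cubic}
follows from \cite[\S\S2--3]{Wei}. The points we construct also avoid the
singularities of $H$. In particular the vertices of $D$ may be removed, a
possibility raised in the introduction of \cite{Wei}.

\begin{cor}\label{cor:vertices}
In the situation of Theorem~\ref{thm:cubic}, let $V\subset X$ be the
complement of the singular points of $H$. Then $(V,\Delta|_V)$ satisfies
Campana strong approximation with the Brauer--Manin obstruction.
\end{cor}

Several ingredients come from earlier work. The use of \cite{SS} together with
two conic bundles is Wei's. Approximation on a conic
(Proposition~\ref{prop:conic}) is essentially due to Nakahara and Streeter
\cite[Propositions~3.5 and~3.15]{NS}. We prove it with the $n$th power map,
which is an explicit form of the cyclic covers in \cite[\S3]{WeiP}. Chains of
rational curves modulo primes were used for ordinary approximation by
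Swinnerton-Dyer \cite{SD} and, on surfaces with two conic bundles, by Demeio
and Streeter \cite{DS}. Letting a rational point supply the local points of a
curve through it is also the idea of Zhang's anchoring lemma
\cite[Lemma~3.1]{Zhang}.

Section~\ref{sec:prelim} fixes notation and treats approximation on a conic.
Section~\ref{sec:place} shows how to correct one place and deduces the
theorems.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{The Campana topology}

For a finite place $v$ of $k$, the symbols $\OO_v$, $\FF_v$, $\pi_v$ and
$\ord_v$ denote the valuation ring of $k_v$, its residue field, a uniformizer
and the normalized valuation. The letters $S$ and $T$ stand for finite sets of
places that include the archimedean ones.

We use the definitions of \cite[\S2]{Wei}. Let $V$ be a smooth $k$-variety
with a flat separated $\OO_S$-model $\sV$, and let
$\Delta=\sum_i(1-1/n_i)B_i$, with distinct prime divisors $B_i$ and integers
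$n_i\ge2$. Let $v\notin S$. The multiplicity $n_v(\sB,P)$ of $P\in\sV(\OO_v)$
along a closed subscheme $\sB\subset\sV_{\OO_v}$ is the valuation of the ideal
of $\sB$ pulled back by $P$. The set $\CC_v(\sV,\Delta)$ consists of those
$P\in\sV(\OO_v)$ such that
\[
 n_v(\sB,P)=0\qquad\text{or}\qquad n_i\le n_v(\sB,P)\le\infty
\]
whenever $\sB$ is the closure of an irreducible component of $(B_i)_{k_v}$.
The space $(V,\Delta)(\A_k)$ is the restricted product of the $V(k_v)$ with
respect to these sets. Its topology, the \emph{Campana topology}, has as a
basis the sets
\begin{equation}\label{eq:basis}
 \prod_{v\in T}W_v\times\prod_{v\notin T}\CC_v(\sV,\Delta),
 \qquad T\supseteq S,\quad W_v\subseteq V(k_v)\text{ open}.
\end{equation}
Two models agree at almost all places, so we are free to choose $S$ and $\sV$.
A superscript $\Br(V)$ denotes the subset orthogonal to $\Br(V)$ under the
Brauer--Manin pairing. \emph{Campana strong approximation with the
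Brauer--Manin obstruction} means that $(V,\Delta)(\A_k)^{\Br(V)}$ is the
closure of the set of $k$-points outside $\bigcup_iB_i$.

As in \cite{Wei}, we rely on the following result about ordinary weak
approximation. It is the only deep input.

\begin{thm}[Salberger--Skorobogatov {\cite[Theorem~0.1]{SS}}]\label{thm:SS}
If $Y$ is a smooth del Pezzo surface of degree four over $k$ with
$Y(k)\ne\varnothing$, then $Y(k)$ is dense in $Y(\A_k)^{\Br(Y)}$.
\end{thm}

\subsection{The two conic bundles}

From now on $X$, $H$ and $\Delta$ are as in Theorem~\ref{thm:cubic}. Let
$\ell_1,\ell_2$ be the two lines, let $h$ be a linear form defining $H$, and
put $n=\max_in_i$.

The facts in this paragraph hold over any field. The planes through $\ell_j$
define a morphism $f_j:X\to\PP^1$ whose fibres are the residual conics, of
class $F_j=H-\ell_j$. From $H^2=3$, $H\cdot\ell_j=1$ and $\ell_j^2=-1$ we get
\begin{equation}\label{eq:numbers}
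 F_j^2=0,\qquad F_j\cdot H=2,\qquad
 F_1\cdot F_2=1+\ell_1\cdot\ell_2\in\{1,2\}.
\end{equation}
Every plane section of $X$ is geometrically reduced, because a cubic surface
$l_0q+l_1^2l_2=0$, with $l_0,l_1,l_2$ linear and $q$ quadratic, is singular
where $l_0=l_1=q=0$. Hence each geometric fibre of $f_j$ is a smooth conic or
a pair of distinct lines. Call a fibre \emph{transverse} if it is smooth and
meets $H$ transversally, necessarily in two geometric points. These two points
are then smooth on $H$.

Since $k$ has characteristic zero and $H$ is reduced, the generic fibre of
each $f_j$ is transverse. Let $U\subset X$ be the complement of $H$ and of the
finitely many non-transverse fibres of $f_1$ and $f_2$. By \eqref{eq:numbers},
each bundle is nonconstant on the smooth fibres of the other. A transverse
fibre therefore has only finitely many points outside $U$.

Choose $S$ so that $X$ extends to a smooth cubic surface
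$\sX\subset\PP^3_{\OO_S}$, the lines extend to lines with distinct reductions,
the $f_j$ extend to the corresponding conic bundles $\sX\to\PP^1_{\OO_S}$, and
$h$ is integral and primitive outside $S$. Put $\sH=\sX\cap\{h=0\}$. The points
of $\PP^1_{\OO_S}$ above which some $f_j$ is not smooth, or some $f_j|_{\sH}$
is not \'etale, form a proper closed subset. This subset lies in the zero
locus of a nonzero binary form, of degree $d$ say. After enlarging $S$, we
therefore have for every $v\notin S$:
\begin{equation}\label{eq:S}
 \text{each $f_j$ has at most $d$ non-transverse fibres modulo $v$, and }
 \#\FF_v>2d.
\end{equation}
The set $S$ is now fixed.

For $v\notin S$ and $P\in X(k_v)$, write $\bar P$ for the reduction of $P$.
The multiplicity $n_v(\sH,P)$ is the valuation of $h$ at a primitive
coordinate vector of $P$.

\begin{defn}
For $v\notin S$, let $\GG_v$ be the set of $P\in X(k_v)$ such that either
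$n_v(\sH,P)=0$, or $n_v(\sH,P)\ge n$ and $\bar P$ is a smooth point of
$\sH_{\FF_v}$. A \emph{box} is a product $W=\prod_vW_v$, over all places, of
open sets $W_v\subseteq X(k_v)$ with $W_v=\GG_v$ for almost all $v$.
\end{defn}

Membership in $\GG_v$ depends only on $P$ modulo $\pi_v^n$, so $\GG_v$ is
open. Moreover,
\begin{equation}\label{eq:good}
 \GG_v\subseteq\CC_v(\sX,\Delta).
\end{equation}
Indeed, if $n_v(\sH,P)=0$, all boundary multiplicities vanish. In the other
case $\sH_{\OO_v}$ is smooth over $\OO_v$ at $\bar P$, hence integral and flat
near $\bar P$. The closure of exactly one component of $H_{k_v}$ then passes
through $\bar P$, and it coincides with $\sH_{\OO_v}$ near that point. So the
only nonzero multiplicity is $n_v(\sH,P)\ge n$.

\subsection{Approximation on a transverse conic}

\begin{prop}\label{prop:conic}
Let $C$ be a transverse fibre of $f_1$ or $f_2$ with a $k$-point, and let $W$
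be a box. If $W_v$ meets $C(k_v)$ for every $v$, then $W$ contains a point of
$(C\cap U)(k)$.
\end{prop}

\begin{proof}
Since $C\simeq\PP^1_k$, the curve $G=C\setminus H$ satisfies weak
approximation. Fix $O\in G(k)$, and let $K$ be the splitting field of
$C\cap H$. Let $t$ be the coordinate on $C_K$ with $t(O)=1$ that takes the
values $0,\infty$ on $C\cap H$. If $K\ne k$, conjugation sends $t$ to $t^{-1}$.
The rule $t(PQ)=t(P)t(Q)$ thus makes $G$ an algebraic group over $k$, with
identity $O$. In this coordinate the conic is parametrized by
\[
 t\longmapsto[e_0+te_1+t^2e_2],\qquad
 e_0,e_1,e_2\in K^4,\quad h(e_0)=h(e_2)=0,\quad h(e_1)=1.
\]

For each finite $v$, embed $K$ in an algebraic closure of $k_v$ and extend
$\ord_v$ to that closure. Choose $T\supseteq S$ such that, for $v\notin T$, we
have $W_v=\GG_v$, the place $v$ is unramified in $K$, the vectors
$e_0,e_1,e_2$ are integral, and $e_0,e_2$ are primitive and reduce to smooth
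points of $\sH_{\FF_v}$. For $v\notin T$, the map $\nu_v=\ord_v\circ\,t$ is a
locally constant homomorphism $G(k_v)\to\ZZ$. For $P\in G(k_v)$ we have
\begin{equation}\label{eq:nu}
 \nu_v(P)=0\ \text{ or }\ |\nu_v(P)|\ge n
 \quad\Longrightarrow\quad P\in\GG_v.
\end{equation}
To see this, put $t=t(P)$. If $\nu_v(P)=0$, the vector $e_0+te_1+t^2e_2$ is
integral and $h$ takes the unit value $t$ on it, so $n_v(\sH,P)=0$. If
$\nu_v(P)>0$, this vector has the same reduction as $e_0$, and
$n_v(\sH,P)=\nu_v(P)$. The case $\nu_v(P)<0$ is symmetric, with $e_2$ and
$t^{-1}$ in place of $e_0$ and $t$.

As $C\setminus U$ is finite, weak approximation gives $A\in G(k)$ lying in
$W_v\cap U(k_v)$ for all $v\in T$. Let $\Lambda$ be the finite set of places
$v\notin T$ with $\nu_v(A)\ne0$. By weak approximation again, choose
$B\in G(k)$ close to $O$ at $T$ and close to $A$ at $\Lambda$, and put
$P=AB^n$. Then $P\in W_v\cap U(k_v)$ for $v\in T$, while
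\[
 \nu_v(P)=
 \begin{cases}
 (n+1)\,\nu_v(A),&v\in\Lambda,\\
 n\,\nu_v(B),&v\notin T\cup\Lambda.
 \end{cases}
\]
By \eqref{eq:nu}, $P$ also lies in $W_v$ for every $v\notin T$.
\end{proof}

\section{Correcting one place at a time}\label{sec:place}

\subsection{Two moves along conics}

\begin{lem}\label{lem:residue}
Let $v\notin S$ and $p\in\sX(\FF_v)$. After possibly interchanging $f_1$ and
$f_2$, the $f_1$-fibre through $p$ has a smooth $\FF_v$-point $p'$ whose
$f_2$-fibre is transverse.
\end{lem}

\begin{proof}
We work on the smooth cubic surface $\sX_{\FF_v}$. Let $F_1,F_2$ be the two
fibres through $p$, and suppose that each is a pair of conjugate lines. All
these lines then pass through the rational point $p$, so they lie in the
tangent plane at $p$. A plane contains at most three lines of the surface.
Hence $F_1$ and $F_2$ share a line, and therefore also its conjugate. This
gives $F_1=F_2$, contrary to \eqref{eq:numbers}.

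We may thus assume that $F_1$ is a smooth conic or a pair of $\FF_v$-lines.
Its components are isomorphic to $\PP^1_{\FF_v}$. By \eqref{eq:numbers}, $f_2$
has degree one or two on some component $\Gamma$. By \eqref{eq:S}, at most
$2d$ points of $\Gamma(\FF_v)$ lie on a non-transverse $f_2$-fibre, and at
most one is singular on $F_1$. Since $\#\Gamma(\FF_v)=\#\FF_v+1>2d+1$, a point
$p'$ remains.
\end{proof}

\begin{prop}\label{prop:place}
Let $W$ be a box, and let $v\notin S$ be a place with $W_v=\GG_v$. If some
$R\in U(k)$ lies in $W_u$ for every place $u\ne v$, then $W$ contains a point
of $U(k)$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:residue} to the reduction $p$ of $R$ at $v$. Let $C$ be
the $f_1$-fibre through $R$, which is transverse because $R\in U$. By Hensel's
lemma, $p'$ lifts to $C(k_v)$. At every $u\ne v$, the set $C(k_u)\cap W_u$
contains $R$. We may therefore apply Proposition~\ref{prop:conic} to $C$, with
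$W_v$ replaced by the set of points reducing to $p'$. We obtain $R'\in U(k)$
that reduces to $p'$ at $v$ and lies in $W_u$ for every $u\ne v$.

Let $C'$ be the $f_2$-fibre through $R'$. It is transverse, and so is its
reduction at $v$. That reduction has $\#\FF_v+1\ge3$ rational points, of which
at most two lie on $\sH$. Lifting one of the others, we find a point of
$C'(k_v)\cap\GG_v$. At every $u\ne v$, the set $C'(k_u)\cap W_u$ contains
$R'$. Now apply Proposition~\ref{prop:conic} to $C'$ and $W$.
\end{proof}

\subsection{Proof of the theorems}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:cubic}]
It suffices to prove Theorem~\ref{thm:cubic}. The set $X(\A_k)^{\Br(X)}$ is
closed and contains $X(k)$, and the inclusion $(X,\Delta)(\A_k)\to X(\A_k)$ is
continuous. So the closure of $(X\setminus H)(k)$ is contained in
$(X,\Delta)(\A_k)^{\Br(X)}$.

Conversely, take $(P_v)\in(X,\Delta)(\A_k)^{\Br(X)}$ and a neighbourhood of it
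of the form \eqref{eq:basis}, given by open sets $W_v$ for $v\in T$. Put
$W_v=\GG_v$ for $v\notin T$. By \eqref{eq:good}, it is enough to find a point
of $U(k)$ in the box $W=\prod_vW_v$.

We first meet the conditions at $T$. Modulo constants, $\Br(X)$ embeds in the
finite group $H^1(k,\Pic X_{\kbar})$, so $X(\A_k)^{\Br(X)}$ is open in
$X(\A_k)$. Moving the $P_v$ with $v\in T$ slightly, we may assume that they
lie in $U\setminus\ell_1$. Let $\rho:X\to Y$ be the contraction of $\ell_1$.
Then $Y$ is a del Pezzo surface of degree four with the $k$-point
$\rho(\ell_1)$, and $(\rho(P_v))$ is orthogonal to $\Br(Y)$. Since $\rho$ is
an open immersion on $U\setminus\ell_1$, Theorem~\ref{thm:SS} gives
$R\in U(k)$ with $R\in W_v$ for all $v\in T$.

For any such $R$, the set $\Sigma(R)=\{v:R\notin W_v\}$ is disjoint from $T$,
and it is finite because $R\notin H$. Choose $R$ with $\#\Sigma(R)$ minimal,
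and suppose that $v\in\Sigma(R)$. Apply Proposition~\ref{prop:place} to the
box obtained from $W$ by replacing $W_u$ with $X(k_u)$ for
$u\in\Sigma(R)\setminus\{v\}$. It yields $R''\in U(k)$ with
$\Sigma(R'')\subseteq\Sigma(R)\setminus\{v\}$, contradicting minimality. Hence
$\Sigma(R)$ is empty, and $R\in W$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:vertices}]
The set $X\setminus V$ is finite, so $\Br(V)=\Br(X)$ by purity
\cite[Corollary~6.8.5]{Poonen}. Let $\sV$ be the complement in $\sX$ of the
closure of $X\setminus V$. That closure lies in the non-smooth locus of $\sH$
over $\OO_S$, so $\GG_v\subseteq\sV(\OO_v)$. With \eqref{eq:good}, this gives
$\GG_v\subseteq\CC_v(\sV,\Delta|_V)$. The preceding proof now applies, with
$W_v\subseteq V(k_v)$ for $v\in T$.
\end{proof}

\begin{rmk}
Fibres contained in $H$ need no special treatment. Take $X=X_m$, $H=D$,
$\ell_1=D_x$ and $\ell_2=D_y$, and suppose that $R$ reduces at $v$ to the
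vertex $D_y\cap D_z$. The conic through $R$ on which $x/w$ is constant reduces
to $D_y+D_z$, so the first move cannot leave $D$ modulo $v$. It can, however,
reach a general point of $D_y$. The second move keeps $y/w$ constant and
leaves $D$.
\end{rmk}

\begin{rmk}
The finiteness of the weights enters through the power $B^n$ in
Proposition~\ref{prop:conic}. It cannot be dispensed with, since strong
approximation with the Brauer--Manin obstruction fails for the affine Markoff
surfaces over $\mathbf Q$ \cite[Corollary~1.2]{CTWX}.
\end{rmk}

\end{document}
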